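\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\FI}{\mathtt{FI}}
\newcommand{\V}{\mathtt{V}}
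\newcommand{\VI}{\mathtt{VI}}
\newcommand{\VIC}{\mathtt{VIC}}
\renewcommand{\paragraph}[1]{\bigskip \noindent {\bf #1}}

\title{$\VIC$-modules over finite rings via repeated coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-36pt}
\begin{abstract}
\noindent
We give a short, self-contained proof of Putman--Sam's theorem that $\VIC(R)$-modules over a
left Noetherian ring form a locally Noetherian category for every finite ring $R$. The proof
uses no structure theory of rings and no normal forms for matrices. As an application of the
method, we treat symplectic, orthogonal, and unitary groups at the same time.
\end{abstract}

\section{Introduction}

Representation stability, in the sense of Church and Farb \cite{ChurchFarb}, concerns
compatible sequences of representations of a growing family of groups. A typical example is
the homology in a fixed degree of the level $\ell$ congruence subgroup of $\mathrm{SL}_n(\Z)$,
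on which $\mathrm{SL}_n(\Z/\ell)$ acts for each $n$. To control such a sequence, one regards
it as a single module and shows that this module is finitely generated. For this one usually
needs finite generation to pass to submodules.

\paragraph{Representations of categories.}
Let $\tC$ be a small category and $\bk$ a ring. A {\em $\tC$-module} over $\bk$ is a functor
$c \mapsto M_c$ from $\tC$ to left $\bk$-modules. It is {\em finitely generated} if some finite
set of elements of the $M_c$ lies in no proper submodule. The category of $\tC$-modules is
{\em locally Noetherian} if every submodule of a finitely generated module is finitely
generated. The model case is the category $\FI$ of finite sets and injections, where this
property is due to Church--Ellenberg--Farb--Nagpal \cite{CEFN} for Noetherian $\bk$.

\paragraph{VIC-modules.}
For the general linear groups over a ring $R$, three categories play the role of $\FI$. Each
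has as its objects the right $R$-modules $R^n$ for $n \geq 0$. A morphism from $R^n$ to $R^m$ is
\begin{compactitem}
\item in $\V(R)$, an $m \times n$ matrix $A$ over $R$;
\item in $\VI(R)$, an $m \times n$ matrix $A$ that has a left inverse;
\item in $\VIC(R)$, a pair $(A,B)$ consisting of an $m \times n$ matrix $A$ and an
$n \times m$ matrix $B$ with $BA = \id$.
\end{compactitem}
Composition is matrix multiplication, which in $\VIC(R)$ means
$(A',B') \circ (A,B) = (A'A,BB')$.

\paragraph{Main theorem.}
Our purpose is to give a simple proof of the main theorem of Putman--Sam
\cite{PutmanSamNoncomm}:

\begin{maintheorem}
\label{maintheorem:noetherian}
For every finite ring $R$ and every left Noetherian ring $\bk$, the categories of
$\V(R)$-modules, $\VI(R)$-modules, and $\VIC(R)$-modules over $\bk$ are locally Noetherian.
\end{maintheorem}

\noindent
Neither $R$ nor $\bk$ is assumed to be commutative. For commutative $R$, the theorem was proved
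earlier by Putman--Sam \cite{PutmanSamLinear}, and the cases of $\V(R)$ and $\VI(R)$ also by
Sam--Snowden \cite{SamSnowdenGrobner}. The case of $\V(R)$ contains the Lannes--Schwartz
Artinian conjecture; see \cite{Djament, Krause} for expositions.

\begin{remark}
In \cite{PutmanSamNoncomm}, Theorem \ref{maintheorem:noetherian} is used to obtain twisted
homological stability for $\GL_n(R)$. That deduction is unchanged, and we do not repeat it.
\end{remark}

\paragraph{Application: other classical groups.}
The proof applies equally well to modules with a form. Let $V$ be a finite right $R$-module and
let $\omega\colon V^r \to G$ be any function to a finite abelian group $G$. For
$v^1,\ldots,v^r \in V^n$, set
\[\omega_n(v^1,\ldots,v^r) = \sum_{i=1}^n \omega(v^1_i,\ldots,v^r_i).\]
Let $\tI(V,\omega)$ be the category with objects $V^n$ for $n \geq 0$ whose morphisms
$V^n \to V^m$ are the $R$-linear injections that pull $\omega_m$ back to $\omega_n$.

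\begin{maintheorem}
\label{maintheorem:forms}
For $V$ and $\omega$ as above and every left Noetherian ring $\bk$, the category of
$\tI(V,\omega)$-modules over $\bk$ is locally Noetherian.
\end{maintheorem}

\begin{remark}
For $R$ finite and commutative, the standard symplectic form on $R^2$ gives the category of
\cite[Theorem E]{PutmanSamLinear}. The form $\omega(x,y)=xy$ on $R$ is among those treated by
Wang--Kannan \cite{WangKannan} when $2$ is a unit. Theorem \ref{maintheorem:forms} also allows
Hermitian forms over finite rings with involution, and quadratic forms in characteristic $2$.
\end{remark}

\paragraph{Ideas from proof.}
Sam--Snowden \cite[\S 8]{SamSnowdenGrobner} handle $\V(R)$ and $\VI(R)$ by using only the
linear maps that repeat coordinates. If a matrix is read as a word whose letters are its rows,
then these maps repeat letters, and Higman's lemma applies. For $\VIC(R)$ the obstacle is the
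equation $BA = \id$, which is usually destroyed by repeating a row of $A$ together with the
matching column of $B$. Putman--Sam \cite{PutmanSamLinear, PutmanSamNoncomm} restore the
equation by putting $B$ in an echelon form and solving for certain rows of $A$. For
noncommutative $R$, their echelon form rests on the Artin--Wedderburn theorem, lifting of
idempotents, and Peirce decompositions, and the ordering of morphisms has to be built around it.

Our observation is that the equation need not be destroyed in the first place. Since $R$ is
finite, some integer $N \geq 2$ is zero in $R$. If $a_i$ are the rows of $A$ and $b_i$ are the
columns of $B$, then $BA = \sum b_i a_i$, and this sum does not change when we insert {\em $N$}
extra copies of a pair $(a_i,b_i)$. Put differently, the diagonal $R \to R^{N+1}$ and the sum
$R^{N+1} \to R$ form a $\VIC(R)$-morphism. Morphisms of this kind suffice for the whole proof,
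and the ordinary lexicographic order on words is the only total order needed.

\begin{remark}
That observation is the new ingredient. The remaining ideas are known, although we prove
everything we use. The leading coefficient argument in \S \ref{section:proof} is the Gr\"obner
method of Richter \cite{Richter} and Sam--Snowden \cite{SamSnowdenGrobner}, which Putman--Sam
also use. Without its congruence condition, Lemma \ref{lemma:order} is essentially
\cite[Proposition 8.2.1]{SamSnowdenGrobner}; see also
\cite[proof of Proposition 7.5]{DraismaKuttler}. Congruence conditions appear in Sam--Snowden's
work on wreath products \cite[\S 5]{SamSnowdenGmaps}. The admissible maps defined below are
their maps of $\Z/N$-weighted sets with all weights equal to $1$, and \S \ref{section:noetherian}
amounts to a direct proof of the part of their Noetherianity theorem that we need.
\end{remark}

\paragraph{Conventions.}
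Rings have a unit, elements of $R^n$ are columns, and $[n] = \{1,\ldots,n\}$.

\paragraph{Outline.}
In \S \ref{section:reduction} we deduce both theorems from a criterion for categories in which
coordinates can be repeated. In \S \ref{section:noetherian} we prove the criterion.

\section{Reduction to repeated coordinates}
\label{section:reduction}

For any set $X$, a function $p\colon [m] \to [n]$ induces a map
\[p^{\ast}\colon X^n \to X^m, \qquad p^{\ast}(x_1,\ldots,x_n) = (x_{p(1)},\ldots,x_{p(m)}).\]
Given $N \geq 2$, call $p$ {\em $N$-admissible} if $|p^{-1}(i)| \equiv 1 \pmod{N}$ for all
$i \in [n]$. Such a $p$ is surjective. The criterion is as follows.

\begin{theorem}
\label{theorem:criterion}
Let $X$ be a finite set and let $N \geq 2$. Let $\tC$ be a category with objects
$0,1,2,\ldots$ such that:
\begin{compactitem}
\item[(a)] $\Hom_{\tC}(n,m)$ is a set of functions $X^n \to X^m$, and composition in $\tC$ is
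composition of functions.
\item[(b)] $p^{\ast} \in \Hom_{\tC}(n,m)$ for every $N$-admissible $p\colon [m] \to [n]$.
\end{compactitem}
Then the category of $\tC$-modules over any left Noetherian ring $\bk$ is locally Noetherian.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{maintheorem:noetherian}, assuming Theorem \ref{theorem:criterion}]
Choose $N \geq 2$ with $N \cdot 1_R = 0$. For an $N$-admissible $p\colon [m] \to [n]$, let $E$
be the $m \times n$ matrix over $R$ with $1$ in the positions $(j,p(j))$ and $0$ elsewhere. Then
$Ex = p^{\ast}(x)$ for every column $x$ of length $n$, and $yE^{T} = p^{\ast}(y)$ for every row
$y$ of length $n$. Moreover,
\[E^{T} E = \diag\left(|p^{-1}(1)|,\ldots,|p^{-1}(n)|\right) = \id.\]
Thus $E$ is a morphism of $\V(R)$ and of $\VI(R)$, and Theorem \ref{theorem:criterion} applies
to both categories with $X = R$.

For $\VIC(R)$ take $X = R \times R$, and view an element of $X^n$ as a column $x$ together with
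a row $y$. Identify a morphism $(A,B)$ with the function $(x,y) \mapsto (Ax,yB)$. This function
determines $A$ and $B$, and the identification respects composition, so (a) holds. The pair
$(E,E^{T})$ is a $\VIC(R)$-morphism and its function is $p^{\ast}$, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:forms}, assuming Theorem \ref{theorem:criterion}]
Take $X = V$ and choose $N \geq 2$ with $NG = 0$. For an $N$-admissible $p\colon [m] \to [n]$,
the map $p^{\ast}\colon V^n \to V^m$ is $R$-linear and injective, and
\[\omega_m(p^{\ast}v^1,\ldots,p^{\ast}v^r)
= \sum_{i=1}^n |p^{-1}(i)| \, \omega(v^1_i,\ldots,v^r_i) = \omega_n(v^1,\ldots,v^r).\]
Hence $p^{\ast}$ is a morphism of $\tI(V,\omega)$, and Theorem \ref{theorem:criterion} applies.
\end{proof}

\section{Repeated coordinates: local Noetherianity}
\label{section:noetherian}

We recall Higman's lemma in \S \ref{section:higman}, use it to produce admissible maps in
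\S \ref{section:order}, and prove Theorem \ref{theorem:criterion} in \S \ref{section:proof}.

\subsection{Higman's lemma}
\label{section:higman}

A {\em word} of length $n$ over a set $\Sigma$ is an element $u = u_1 \cdots u_n$ of
$\Sigma^n$. It is a {\em subword} of $w \in \Sigma^m$ if there is a strictly increasing
$\lambda\colon [n] \to [m]$ with $w_{\lambda(i)} = u_i$ for all $i$. For completeness we
include Nash-Williams's proof \cite{NashWilliams} of the following classical fact.

\begin{lemma}[Higman \cite{Higman}]
\label{lemma:higman}
Every infinite sequence of words over a finite set has an infinite subsequence in which each
term is a subword of the next.
\end{lemma}
\begin{proof}
Call an infinite sequence {\em bad} if no term is a subword of a later one. Suppose that a bad
sequence exists. Choose $w^1,w^2,\ldots$ in turn, with $w^i$ as short as possible subject to
$w^1,\ldots,w^i$ beginning a bad sequence. The resulting sequence is bad, so no $w^i$ is empty.
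There are therefore a letter $s$ and indices $i_1 < i_2 < \cdots$ with $w^{i_k} = s v^k$ for
some words $v^k$. Then $w^1,\ldots,w^{i_1-1},v^1,v^2,\ldots$ is also bad, contrary to the choice
of $w^{i_1}$.

So there are no bad sequences. In any infinite sequence, it follows that all but finitely many
terms are subwords of later terms. Starting beyond the exceptions, we can choose the desired
subsequence one term at a time.
\end{proof}

\subsection{An ordering of words}
\label{section:order}

Fix $N \geq 2$ and a finite totally ordered set $\Sigma$. Give each $\Sigma^n$ the
lexicographic order: $x < y$ if $x_i < y_i$ at the first position $i$ where $x$ and $y$ differ.
For $u \in \Sigma^n$ and $w \in \Sigma^m$, write $u \preceq w$ if there is an $N$-admissible
$p\colon [m] \to [n]$ such that $p^{\ast}(u) = w$ and $p^{\ast}\colon \Sigma^n \to \Sigma^m$ is
strictly increasing.

\begin{lemma}
\label{lemma:order}
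For every infinite sequence $w^1,w^2,\ldots$ of words over $\Sigma$, there are indices
$i_1 < i_2 < \cdots$ with $w^{i_1} \preceq w^{i_2} \preceq \cdots$.
\end{lemma}
\begin{proof}
Let $|w|_s$ be the number of occurrences of the letter $s$ in $w$. After passing to a
subsequence, we may assume that all the words use the same set of letters, and that for each
$s$ the residue of $|w^i|_s$ modulo $N$ is independent of $i$. In each word, underline the first
occurrence of each letter. This gives words over an alphabet of size $2|\Sigma|$. By Lemma
\ref{lemma:higman}, it suffices to show that $u \preceq w$ whenever $u \in \Sigma^n$ and
$w \in \Sigma^m$ are terms of our sequence and the underlined $u$ is a subword of the
underlined $w$.

Let $\lambda\colon [n] \to [m]$ exhibit this subword. Define $p\colon [m] \to [n]$ by setting
$p(\lambda(i)) = i$, and for $j$ outside the image of $\lambda$ letting $p(j)$ be the first
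position of the letter $w_j$ in $u$. Then $p^{\ast}(u) = w$.

The map $p$ is $N$-admissible. Indeed, if $i$ is the first position of a letter $s$ in $u$, then
$p^{-1}(i)$ consists of $\lambda(i)$ and the $|w|_s - |u|_s$ positions of $s$ in $w$ outside the
image of $\lambda$, and $N$ divides $|w|_s - |u|_s$. Every other fiber has one element.

It remains to show that $p^{\ast}$ is strictly increasing. Since $\lambda$ respects underlining,
it takes the first position of each letter in $u$ to the first position of that letter in $w$.
Hence $\lambda(p(j)) \leq j$ for all $j \in [m]$. Suppose that $x < y$ in $\Sigma^n$, with the
first difference at position $i$. If $j < \lambda(i)$, then $\lambda(p(j)) < \lambda(i)$, so
$p(j) < i$ and $x_{p(j)} = y_{p(j)}$. Thus $p^{\ast}(x)$ and $p^{\ast}(y)$ agree before position
$\lambda(i)$, and at that position their letters are $x_i < y_i$. So $p^{\ast}(x) < p^{\ast}(y)$.
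\end{proof}

\begin{example}
Take $N = 2$ and $u = \underline{a}\,\underline{b}\,a$ and
$w = \underline{a}\,a\,\underline{b}\,b\,a\,a\,b$, and let $\lambda$ have image $\{1,3,5\}$. The
proof produces $p^{\ast}(x_1x_2x_3) = x_1x_1x_2x_2x_3x_1x_2$, and the fibers of $p$ have sizes
$3$, $3$, and $1$.
\end{example}

\subsection{Local Noetherianity}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
For $d \geq 0$, let $P(d)$ be the $\tC$-module with $P(d)_n = \bk[\Hom_{\tC}(d,n)]$, on which
morphisms act by composition. Every finitely generated $\tC$-module is a quotient of a finite
direct sum of such modules. The ascending chain condition on submodules passes to finite direct
sums and to quotients, and it implies that all submodules are finitely generated. It therefore
suffices to verify this condition for $P(d)$.

Let $\Sigma$ be the finite set of all functions $X^d \to X$, with any total order. A function
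$h\colon X^d \to X^n$ is the same as the word $h_1 \cdots h_n \in \Sigma^n$ of its coordinates,
so by (a) we have $P(d)_n \subseteq \bk[\Sigma^n]$. If $p\colon [m] \to [n]$ is $N$-admissible,
then the coordinates of $p^{\ast} \circ h$ are $h_{p(1)},\ldots,h_{p(m)}$. By (b), the linear
extension of $p^{\ast}\colon \Sigma^n \to \Sigma^m$ thus carries $M_n$ into $M_m$ for every
submodule $M$ of $P(d)$.

For such an $M$ and a word $w \in \Sigma^n$, define a left ideal of $\bk$ by
\[I(M,w) = \Big\{\alpha \in \bk \;\Big|\; \alpha w + \sum_{v \in \Sigma^n,\ v < w} \beta_v v \in M_n
\text{ for some } \beta_v \in \bk\Big\}.\]
These ideals have two properties.
\begin{compactitem}
\item[(i)] If $M \subseteq M'$ and $u \preceq w$, then $I(M,u) \subseteq I(M',w)$.
\item[(ii)] If $M \subsetneq M'$, then $I(M,w) \subsetneq I(M',w)$ for some word $w$.
\end{compactitem}
For (i), the map $p^{\ast}$ witnessing $u \preceq w$ takes $\alpha u + (\text{smaller words})$
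to $\alpha w + (\text{smaller words})$. For (ii), fix $n$ with $M_n \neq M'_n$, and choose
$x \in M'_n \setminus M_n$ whose largest word $w$ is as small as possible. The coefficient
$\alpha$ of $w$ in $x$ lies in $I(M',w)$. If it lay in $I(M,w)$, then subtracting an element
$\alpha w + (\text{smaller words})$ of $M_n$ from $x$ would give an element of
$M'_n \setminus M_n$ involving only words smaller than $w$, contrary to the choice of $x$.

Now suppose that $M^1 \subsetneq M^2 \subsetneq \cdots$ are submodules of $P(d)$. By (ii), there
are words $w^i$ with $I(M^i,w^i) \subsetneq I(M^{i+1},w^i)$. Whenever $i < j$ and
$w^i \preceq w^j$, property (i) gives
\[I(M^i,w^i) \subsetneq I(M^{i+1},w^i) \subseteq I(M^j,w^j).\]
Along the subsequence provided by Lemma \ref{lemma:order}, the left ideals $I(M^i,w^i)$
therefore form an infinite strictly increasing chain. This is impossible since $\bk$ is left
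Noetherian.
\end{proof}

\end{document}
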